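\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\SH}{\mathrm{Spt}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
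\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{A short proof of the motivic tom Dieck splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in full generality, of the tom Dieck splitting theorem of Gepner and Heller for motivic spectra with an action of a finite group. The main step is to show that fixed points preserve supports. This follows by induction on the order of stabilizers, using an $\A^1$-contraction of the quotient of a representation. The motivic Adams isomorphism is then a formal consequence.

\paragraph{Mathematics Subject Classification 2020.} 14F42, 55P91.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finite group $G$, tom Dieck's theorem \cite{tD} decomposes the fixed points of an equivariant suspension spectrum into homotopy orbit spectra, one for each conjugacy class of subgroups. At the level of spectra \cite{LMS} it rests on the Adams isomorphism \cite{Adams} between the orbits and the fixed points of a free $G$-spectrum.

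Equivariant motivic homotopy theory goes back to Voevodsky \cite{Del}, and Hoyois \cite{Hoy} equipped it with the six operations. In this setting Gepner and Heller \cite{GH} proved both the Adams isomorphism and the splitting theorem. The purpose of this paper is to give a simpler proof of their results. The general statement, Theorem~\ref{thm:split}, computes the $N$-fixed points of any $N$-split $G$-spectrum, for a normal subgroup $N$ acting trivially on the base. It has the following special case.

\begin{theorem}[Gepner--Heller]\label{thm:intro}
Let $B$ be a quasi-compact, quasi-separated scheme on which $|G|$ is invertible. For every based motivic $G$-space $X$ over $B$ there is a natural equivalence
\[
\bigoplus_{(H)}\big(\Sigma^\infty X^H\big)_{\hh\W_GH}\xrightarrow{\ \sim\ }(\Sigma^\infty X)^G .
\]
\end{theorem}

Here $(-)_{\hh G}=(\EE G_+\otimes-)/G$ is the motivic homotopy orbit functor, formed with the universal space $\EE G$ for smooth schemes with free action.

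The difficulty lies in the Adams isomorphism. The proof in \cite{GH}, the only earlier one known to us, develops a duality theory for quotients of dualizable free spectra, shows that $\EE G_+$ is a colimit of such spectra, and establishes a series of compatibilities between the Adams map and change of base. Gepner and Heller point out that it would be enough to know that fixed points commute with $p_\#$ for smooth $p$, but they obtain this formula only afterwards, as a corollary. We prove it first. By the six operations it reduces to a vanishing statement, Theorem~\ref{thm:support}:
\begin{quote}
\emph{If a motivic $G$-spectrum vanishes on a closed subscheme of the base, then so do its fixed points.}
\end{quote}

Here is the idea for $N=G$. Let $V$ be the reduced regular representation and $U=V\smallsetminus 0$. Inverting the Euler class of $V$ turns fixed points into geometric fixed points, for which the statement is clear. The error term is the cohomology of a spectrum $F$ on the singular quotient $U/G$. Stabilizers on $U$ are proper subgroups, so by induction $F$ has the required vanishing. The obstacle is that $U/G$ is not proper. However, $F$ is invariant under scaling, and the two ends of $U/G$ can be contracted. It follows that the cohomology of $F$ is a shift of its compactly supported cohomology, which commutes with base change. This argument needs no duality theory for quotients and no geometric model for $\EE G$, and it takes place entirely in the usual categories of motivic $G$-spectra.

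Our motivic input is the foundational work \cite{Hoy}, recalled in Section~\ref{sec:found}. No result of \cite{GH} is assumed, but the definitions of the Adams map and the splitting map, the description of geometric fixed points, and the filtration by adjacent families are taken from there; they adapt the constructions of \cite{LMS}. The contraction in Lemma~\ref{lem:contract} is Springer's argument \cite{Spr}, familiar from hyperbolic localization \cite{Bra,Ric} and used for motivic spectra in \cite{Pham}. Lemma~\ref{lem:slice} is an elementary case of Luna's slice method \cite{Luna}. The contribution of this paper is to combine them into the inductive proof of Theorem~\ref{thm:support}.

Several other works are close to ours. Kinjo \cite{Kin} proves a base change theorem of the same type for constructible sheaves and good moduli spaces. Bachmann \cite{Bac} extends geometric fixed points and isotropy filtrations to stacks, and uses the Adams isomorphism of \cite{GH} as an input. Haution \cite{Hau} studies the inversion of Euler classes for general linearly reductive groups. Formal Adams isomorphisms are due to Sanders \cite{San}, who assumes rigid compact generation, and to Cnossen--Lenz--Linskens \cite{CLL}, who assume that fixed points preserve colimits. Proposition~\ref{prop:exchange} is a motivic counterpart of the latter hypothesis.

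\paragraph{Outline:} Section~\ref{sec:found} collects the foundations, and Section~\ref{sec:filter} computes the layers of the isotropy filtration. Section~\ref{sec:fixed} treats geometric fixed points and contains the main argument. The Adams isomorphism and the splitting are deduced in Sections~\ref{sec:adams} and~\ref{sec:split}.

\paragraph{Notation:} The scheme $B$ is quasi-compact and quasi-separated, and all groups are finite of order invertible on $B$. All $G$-schemes, including open and closed subschemes, belong to the category $\Sch^G_B$ of finitely presented $G$-quasi-projective $B$-schemes. For $S\in\Sch^G_B$, the smooth $G$-schemes over $S$ form the category $\Sm^G_S$. We fix a normal subgroup $N\trianglelefteq G$ and put $Q=G/N$. The stabilizer in $N$ of a geometric point $y$ is $N_y$. Conjugacy always means conjugacy in $G$. For $H\le N$ with normalizer $K$ in $G$, we put
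\[
\W_GH=K/H,\qquad \W_NH=(K\cap N)/H,\qquad \WW H=K/(K\cap N)\le Q .
\]
We work with $\infty$-categories and usually omit $\Sigma^\infty$.

\section{Equivariant motivic homotopy theory}\label{sec:found}

\subsection{Equivariant geometry}

We use the standard facts about tame finite group actions. A scheme $Y\in\Sch^G_B$ is covered by invariant affine opens, and has a quotient $Y/N\in\Sch^Q_B$ whose formation commutes with base change. The map $Y\to Y/N$ is finite and surjective, and its geometric fibres are the orbits. (The finiteness statements reduce to the noetherian case by approximation.) It is an \'etale torsor if $N$ acts freely. If $N$ acts trivially on $S$ and $Y\in\Sm^G_S$, then $Y^N$ is smooth over $S$, and its tangent bundle is the invariant part of that of $Y$ \cite[Proposition A.8.10]{CGP}.

\begin{lemma}\label{lem:slice}
Let $H\le N$ have normalizer $K$ in $G$, let $Y\in\Sch^G_B$, and let $Y^\circ\subseteq Y$ be the $K$-invariant open subscheme where $N_y\subseteq H$. Consider the \'etale map
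\[
e\colon Y_H:=G\times_KY^\circ\longrightarrow Y .
\]
\begin{enumerate}
\item A geometric point $y$ with $N_y$ conjugate to $H$ has exactly one preimage under $e$.
\item The induced map $\bar e\colon Y_H/N\to Y/N$ is \'etale, and $e$ is its base change.
\end{enumerate}
In particular, $e$ and $\bar e$ are isomorphisms over any subscheme on which the $N$-stabilizers are conjugate to $H$.
\end{lemma}

\begin{proof}
The preimages of $y$ correspond to the cosets $gK$ with $N_y\subseteq gHg^{-1}$, which proves (1).

The map $e$ preserves $N$-stabilizers, because $N_y\subseteq K$ for $y\in Y^\circ$. The base change of $Y$ to the strict henselization of $Y/N$ at the image of $y$ is the disjoint union of the strict henselizations of $Y$ along the orbit $Ny$. So the strictly henselian local ring of $Y/N$ is $(\mathcal O^{\mathrm{sh}}_{Y,y})^{N_y}$, and likewise for $Y_H$. Thus $\bar e$ induces isomorphisms on these rings, and is \'etale. Finally, an \'etale map which is bijective on geometric points is an isomorphism. Applied to $Y_H\to Y\times_{Y/N}Y_H/N$ this proves (2), and it also gives the last assertion.
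\end{proof}

\subsection{Motivic $G$-spectra}

The category $\Spc^G(S)$ is the localization of presheaves on $\Sm^G_S$ which enforces Nisnevich excision and $\A^1$-invariance; the localization preserves finite products. The stable category $\SH^G(S)$ is obtained from based objects by universally inverting, among presentably symmetric monoidal categories, the Thom spaces $\Th(V)=V/(V\smallsetminus0)$ of the equivariant vector bundles on $S$. It suffices to invert those pulled back from $B$. See \cite[\S1.3, Remark 3.13, \S6.1]{Hoy}.

The following results are from \cite[Theorems 1.1, 1.3--1.5, and \S6]{Hoy}.
\begin{itemize}
\item \emph{Generators.} The objects $\Th(V)^{-1}\otimes Y_+$, for $Y\in\Sm^G_S$ and $V$ a representation over $B$, are compact generators of $\SH^G(S)$.
\item \emph{Smooth maps.} For $p$ smooth, $p^*$ has a left adjoint $p_\#$ satisfying the projection formula. Pullback along $\A^1\times S\to S$ is fully faithful.
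\item \emph{Gluing.} For a closed immersion $i$ with open complement $j$, the functors $i_*$ and $j_\#$ are fully faithful and $j_\#j^*\to\id\to i_*i^*$ is a cofibre sequence.
\item \emph{Purity.} For a closed immersion $Z\subseteq Y$ in $\Sm^G_S$ with normal bundle $\nu$, deformation to the normal bundle gives an equivalence $Y/(Y\smallsetminus Z)\simeq\nu/(\nu\smallsetminus Z)$. It is compatible with the maps from $Z_+$, since the deformation space contains $Z\times\A^1$.
\item \emph{Proper maps.} For $c$ proper, $c_*$ commutes with base change and satisfies the projection formula. It also satisfies smooth--proper base change, stated after \eqref{eq:ex}. If $c$ is finite \'etale, then $c_\#\simeq c_*$.
\end{itemize}

\subsection{Functoriality}\label{sub:funct}

A morphism $\phi\colon(G',S')\to(G,S)$ is a group homomorphism together with a compatible map of $B$-schemes. The functor $Y\mapsto Y\times_SS'$ induces a symmetric monoidal left adjoint $\phi^*\colon\SH^G(S)\to\SH^{G'}(S')$, compatibly with composition. Since $\phi^*$ preserves the compact generators, its right adjoint $\phi_*$ preserves colimits. We write
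\[
\pi_Y\colon(G,Y)\longrightarrow(Q,Y/N)
\]
for the quotient morphism, and simply $\pi$ when $N$ acts trivially. In that case $\pi^*$ is inflation and $\pi_*X=X^N$ is the fixed point spectrum.

Two kinds of morphisms induce equivalences on smooth schemes, Nisnevich squares and vector bundles, and hence on spectra:
\begin{equation}\label{eq:morita}
(K,Y)\to(G,G\times_KY)\quad\text{for }K\le G,\qquad\qquad \pi_Y\quad\text{for $N$ acting freely on $Y$}.
\end{equation}
By the first, restriction from $\SH^G(S)$ to $\SH^K(S)$ is pullback along the finite \'etale map $G/K\times S\to S$. So its left adjoint $G_+\ltimes_K-$ is also its right adjoint; this is the Wirthm\"uller isomorphism.

Let $p$ be smooth, and form the square
\[
\begin{tikzcd}
(G',T\times_SS')\ar[r,"p'"]\ar[d,"\psi"'] & (G',S')\ar[d,"\phi"]\\
(G,T)\ar[r,"p"] & (G,S).
\end{tikzcd}
\]
The canonical map $p'_\#\psi^*\to\phi^*p_\#$ is an equivalence on generators by the projection formula. Together with its right adjoint, this gives \emph{smooth base change}:
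\[
p'_\#\psi^*\simeq\phi^*p_\#,\qquad p^*\phi_*\simeq\psi_*p'^* .
\]
The \emph{exchange map}
\begin{equation}\label{eq:ex}
\Ex(p,\phi)\colon p_\#\psi_*\longrightarrow\phi_*p'_\#
\end{equation}
is adjoint to $\phi^*p_\#\psi_*\simeq p'_\#\psi^*\psi_*\to p'_\#$, or equivalently to $\psi_*\to\psi_*p'^*p'_\#\simeq p^*\phi_*p'_\#$. Being a mate, it is compatible with composition in $p$ and in $\phi$. \emph{Smooth--proper base change} \cite[\S6]{Hoy} says that it is an equivalence when $G'=G$ and $\phi$ is a proper $G$-map.

\section{Filtering by isotropy}\label{sec:filter}

\subsection{Universal spaces}

A \emph{family} $\FF$ is a set of subgroups of $G$ closed under conjugation and passage to subgroups. Let $Y(\FF)\subseteq Y$ be the open subscheme where the stabilizers lie in $\FF$, and call $Y$ an \emph{$\FF$-scheme} if $Y(\FF)=Y$. The $\FF$-schemes form a sieve on $\Sm^G_S$. Its image in $\Spc^G(S)$ is the \emph{universal space} $\EE\FF$, and $\tE\FF$ is the cofibre of $\EE\FF_+\to S^0$.

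The following hold already for sieves. The space $\EE\FF$ is a colimit of $\FF$-schemes; $\EE\FF\times Y\simeq Y$ for every $\FF$-scheme $Y$; $\EE\FF\times\EE\FF'\simeq\EE(\FF\cap\FF')$; and the restriction of $\EE\FF$ to $K\le G$ is the universal space for the members of $\FF$ contained in $K$.

Thus $\tE\FF\otimes-$ is a symmetric monoidal localization of $\SH^G(S)$ which annihilates $\FF$-schemes. A spectrum $X$ is \emph{$\FF$-local}, meaning that $X\to\tE\FF\otimes X$ is an equivalence, if and only if $Y_+\otimes X\simeq0$ for all $\FF$-schemes $Y\in\Sm^G_S$. We use the families
\[
\FF[N]=\{J\le G\mid N\not\subseteq J\},\qquad \FF(N)=\{J\le G\mid J\cap N=1\}.
\]

\subsection{Adjacent families}

List representatives $H_1,\dots,H_r$ of the conjugacy classes of subgroups of $N$ by nondecreasing order. Let $\FF_i$ be the family of those $J\le G$ for which $J\cap N$ is conjugate to one of $H_1,\dots,H_i$. Thus $\FF_0$ is empty and $\FF_r$ contains all subgroups.

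Fix $H=H_i$ with normalizer $K$. Besides $\FF[H]$, we have the family of subgroups of $K$
\[
\FF_{\le H}=\{J\le K\mid J\cap N\subseteq H\}.
\]
It is contained in $\FF_i$, so there is a map $u\colon P:=G\times_K\EE\FF_{\le H}\to\EE\FF_i$.

\begin{proposition}\label{prop:layer}
The map $u$ induces an equivalence of spectra under $P_+$,
\[
G_+\ltimes_K\big(\tE\FF[H]\otimes(\EE\FF_{\le H})_+\big)\simeq\tE\FF_{i-1}\otimes(\EE\FF_i)_+ .
\]
\end{proposition}

\begin{proof}
The families $\FF[H]$ and $\FF_{i-1}$ have the same intersection with $\FF_{\le H}$, defined by $J\cap N\subsetneq H$. So the left side is $\tE\FF_{i-1}\otimes P_+$, and we must show that $\tE\FF_{i-1}\otimes u_+$ is an equivalence. Its source and target are unchanged by tensoring with $(\EE\FF_i)_+$. It therefore suffices to check this after tensoring with $Y_+$, for an $\FF_i$-scheme $Y$.

By Lemma~\ref{lem:slice}, the maps $Y_H\to Y$ and $Y(\FF_{i-1})\to Y$ form a Nisnevich square. The scheme $Y(\FF_{i-1})$ and its preimage are annihilated by $\tE\FF_{i-1}$, so we may replace $Y$ by $Y_H$. As a $K$-scheme, $Y_H=Y^\circ\sqcup Y'$, where each $N$-stabilizer on $Y'$ lies in a conjugate $gHg^{-1}\ne H$. Hence
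\[
P\times Y_H\simeq G\times_K(\EE\FF_{\le H}\times Y_H)\simeq Y_H\ \sqcup\ G\times_K(\EE\FF_{\le H}\times Y').
\]
The first summand maps identically to $\EE\FF_i\times Y_H\simeq Y_H$. The second is a colimit of $\FF_{i-1}$-schemes, since $H\cap gHg^{-1}\subsetneq H$.
\end{proof}

\section{Fixed point functors}\label{sec:fixed}

From now on $N$ acts trivially on $S$.

\subsection{Geometric fixed points}

The functor $(-)^N\colon\Sm^G_S\to\Sm^Q_S$ preserves finite products, Nisnevich squares and $\A^1$. It therefore induces a symmetric monoidal left adjoint $A\mapsto A^N$ on based motivic spaces. On presheaves this functor is restriction along inflation, the left adjoint of $(-)^N$. Since $\Th(V)^N\simeq\Th(V^N)$, the universal property of $\SH^G(S)$ extends it to a symmetric monoidal left adjoint
\[
\Phi^N\colon\SH^G(S)\longrightarrow\SH^Q(S),\qquad \Phi^N\Sigma^\infty A\simeq\Sigma^\infty A^N,
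\]
the \emph{geometric fixed points}. The same universal property shows that $\Phi^N\pi^*\simeq\id$ and that $\Phi^N$ commutes with pullback along any map $S'\to S$ in $\Sch^Q_B$. Applying $\Phi^N$ to the counit $\pi^*\pi_*X\to X$ gives a natural map $\can\colon X^N\to\Phi^NX$.

\begin{proposition}\label{prop:geom}
The map $\can$ is an equivalence on $\FF[N]$-local spectra. For any $X$, it is identified with $X^N\to(\tE\FF[N]\otimes X)^N$.
\end{proposition}

\begin{proof}
Put $L=\tE\FF[N]\otimes-$. This functor annihilates the schemes without $N$-fixed points, and $\Phi^NL\simeq\Phi^N$ because $\Phi^N$ annihilates them too.

Let $Y\in\Sm^G_S$ and let $\nu$ be the normal bundle of $Y^N$. Neither $Y\smallsetminus Y^N$ nor $\nu\smallsetminus Y^N$ has $N$-fixed points. So purity gives equivalences under $L(Y^N_+)$,
\[
L(Y_+)\simeq L\big(Y/(Y\smallsetminus Y^N)\big)\simeq L\big(\nu/(\nu\smallsetminus Y^N)\big)\simeq L(\nu_+)\simeq L(Y^N_+).
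\]
The inclusions $Y^N\subseteq Y$ extend to a monoidal transformation $\pi^*A^N\to A$ on based motivic spaces. Both sides preserve colimits, so we have shown that $L\Sigma^\infty$ inverts it. By the universal property of $\SH^G(S)$, we obtain $L\pi^*\Phi^N\simeq L$. As $\Phi^NL\pi^*\simeq\id$, the functor $\Phi^N$ restricts to an equivalence from local spectra to $\SH^Q(S)$.

For $X$ local and $A\in\SH^Q(S)$, the map induced by $\can$ is therefore a composite of equivalences
\[
\Map(A,X^N)\simeq\Map(L\pi^*A,X)\simeq\Map(A,\Phi^NX).
\]
The second assertion follows by naturality.
\end{proof}

Let $V$ be the vector bundle on $S$ given by the kernel of averaging over $N$ in the regular representation of $G$. Let $q\colon U=V\smallsetminus0\to S$. Since $V^N=0$, the scheme $U$ has no $N$-fixed points. The \emph{Euler class} $a$ is the second map in the cofibre sequence $U_+\to\one\to\Th(V)$. Applying $\Hom(-,\Th(V)\otimes X)$ gives a cofibre sequence
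\begin{equation}\label{eq:euler}
X\xrightarrow{\ a\ }\Th(V)\otimes X\longrightarrow q_*q^*(\Th(V)\otimes X).
\end{equation}
Write $X[a^{-1}]$ for the colimit of $X\to\Th(V)\otimes X\to\Th(V)^{\otimes2}\otimes X\to\cdots$.

\begin{lemma}\label{lem:euler}
The spectrum $X[a^{-1}]$ is $\FF[N]$-local.
\end{lemma}

\begin{proof}
Over $U$ the map $U_+\to\one$ has a section, so $q^*a=0$ and $q^*X[a^{-1}]\simeq0$. It now suffices to cover every $\FF[N]$-scheme $Y$ by invariant opens that map to $U$. Given a geometric point $y$, choose $n\in N$ with $ny\ne y$, and a function $x$ on an invariant affine neighbourhood with $x(ny)\ne x(y)$. The functions $x\circ g^{-1}$, for $g\in G$, define an equivariant map to the regular representation whose value at $y$ is not $N$-fixed. Its projection to $V$ is thus nonzero on an invariant neighbourhood of $y$.
\end{proof}

\subsection{Contraction}

\begin{lemma}\label{lem:contract}
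Let $g\colon C\to S$ be a map of $Q$-schemes and $j\colon O\to C$ an invariant open. Let $m\colon\A^1\times C\to C$ be an equivariant $S$-morphism with
\[
m(1,-)=\id,\qquad m^{-1}(O)=\Gm\times O .
\]
If $F\in\SH^Q(O)$ satisfies $m^*F\simeq\pr^*F$ on $\Gm\times O$, then $g_*j_\#F\simeq0$.
\end{lemma}

\begin{proof}
Put $M=j_\#F$ and let $k\colon\Gm\times O\to\A^1\times C$ be the inclusion. Smooth base change and the hypothesis give a map
\[
h\colon m^*M\simeq k_\#m^*F\simeq k_\#k^*\pr^*M\longrightarrow\pr^*M .
\]
Its source vanishes on $\{0\}\times C$. Its restriction $h_1\colon M\to M$ to $\{1\}\times C$ is an equivalence, since it is one over $O$ and $M$ vanishes off $O$.

Let $x\colon g^*A\to M$ be any map. Since $gm=g\,\pr$, we may regard $h\circ m^*x$ as a map $\pr^*g^*A\to\pr^*M$. As $\pr^*$ is fully faithful, its restrictions at $0$ and $1$ agree. Thus $h_1x=0$, and so $x=0$. Taking for $x$ the counit $g^*g_*M\to M$ proves the lemma.
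\end{proof}

We apply this to the two ends of $U/N$. Let $\mathbb P$ be the bundle of lines $[v:s]$ in $V\oplus\A^1$. Then $U$ is the locus where $v\neq0$ and $s\ne0$, and we obtain a compactification
\[
U/N\xrightarrow{\ j\ }\mathbb P/N\xrightarrow{\ c\ }S
\]
with $j$ open and $c$ proper.

\begin{proposition}\label{prop:cone}
For $X\in\SH^G(S)$ and $F=\pi_{U*}q^*X$, there is an equivalence
\[
\pi_*q_*q^*X\simeq\Sigma\,c_*j_\#F .
\]
\end{proposition}

\begin{proof}
Cover $\mathbb P/N$ by $C_0=\{s\ne0\}/N$ and $C_\infty=\{v\ne0\}/N$, with intersection $O=U/N$. Define $m(t,[v:s])$ to be $[tv:s]$ on the first and $[v:ts]$ on the second. These formulas are $G$-equivariant, so they descend to the quotients. In both cases $m(1,-)=\id$ and $m^{-1}(O)=\Gm\times O$.

On $\Gm\times U$, the map $m$ is a group action over $S$. So $m$ and $\pr\colon\Gm\times O\to O$ are smooth, and each pulls $U\to O$ back to $\Gm\times U\to\Gm\times O$. By smooth base change,
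\[
m^*F\simeq(\pi_{\Gm\times U})_*m^*q^*X\simeq(\pi_{\Gm\times U})_*\pr^*q^*X\simeq\pr^*F .
\]
Write $\Gamma(C)\in\SH^Q(S)$ for the pushforward of $(j_\#F)|_C$, for $C\subseteq\mathbb P/N$ open. Lemma~\ref{lem:contract} says that the middle term of the Mayer--Vietoris sequence
\[
\Gamma(\mathbb P/N)\longrightarrow\Gamma(C_0)\oplus\Gamma(C_\infty)\longrightarrow\Gamma(O)
\]
is zero. The first term is $c_*j_\#F$, and the last is $(cj)_*\pi_{U*}q^*X\simeq\pi_*q_*q^*X$.
\end{proof}

\subsection{Fixed points preserve supports}

For the induction we allow arbitrary actions. Let $Y\in\Sch^G_B$ and let $Z\subseteq Y/N$ be a $Q$-invariant closed subscheme. A spectrum on a scheme over $Y/N$ \emph{vanishes over $Z$} if its restriction to the preimage of $Z$ is zero. This property is preserved by colimits, by tensoring with any spectrum, by pullbacks, by $j_\#$ for open immersions $j$, and by proper pushforwards.

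\begin{theorem}\label{thm:support}
If $X\in\SH^G(Y)$ vanishes over $Z$, then so does $\pi_{Y*}X$.
\end{theorem}

\begin{proof}
We argue for all $G$, $N$ and $Y$ at once, by induction on an upper bound $n$ for the orders of the stabilizers $N_y$. For $n=1$ the functor $\pi_Y^*$ is an equivalence, both over $Y/N$ and over $Z$, and there is nothing to prove.

\emph{Step 1: $N$ acts trivially on $Y=S$ and $|N|\le n$.} The $N$-stabilizers on $U$ have order less than $n$, so $\pi_{U*}q^*X$ vanishes over $Z$ by induction. By Proposition~\ref{prop:cone}, so does $\pi_*q_*q^*X$. This applies equally to each $\Th(V)^{\otimes k}\otimes X$. Since $\pi_*$ preserves colimits, \eqref{eq:euler} shows that $\pi_*X\to\pi_*(X[a^{-1}])$ is an equivalence over $Z$. By Lemma~\ref{lem:euler} and Proposition~\ref{prop:geom},
\[
(\pi_*X)|_Z\simeq\Phi^N(X[a^{-1}])|_Z\simeq\Phi^N\big(X[a^{-1}]|_Z\big)\simeq0 .
\]

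\emph{Step 2: the general case.} The opens $Y(\FF_i)/N$ filter $Y/N$. Over the $i$th successive complement, the map $\bar e\colon Y_{H_i}/N\to Y/N$ of Lemma~\ref{lem:slice} is an isomorphism, and this complement is empty if $|H_i|>n$. By gluing, vanishing over $Z$ can therefore be checked after pullback along the maps $\bar e$ for the subgroups $H=H_i$ of order at most $n$. By smooth base change we may replace $Y$ by $Y_H=G\times_KY^\circ$.

We have $Y_H/N=Q\times_{\WW H}Y^\circ/(K\cap N)$. So \eqref{eq:morita} identifies pushforward along $\pi_{Y_H}$ with pushforward along the composite
\[
(K,Y^\circ)\longrightarrow(K,Y^\circ/H)\longrightarrow(K/H,Y^\circ/H)\longrightarrow\big(\WW H,Y^\circ/(K\cap N)\big).
\]
Each of the three pushforwards preserves vanishing over $Z$. The first is along a finite $K$-map. The second is covered by Step~1, applied to $H\trianglelefteq K$. The third is an equivalence by \eqref{eq:morita}: the $N$-stabilizers on $Y^\circ$ lie in $H$, so $\W_NH$ acts freely on $Y^\circ/H$.
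\end{proof}

\subsection{Changing the base}

\begin{proposition}\label{prop:exchange}
For every smooth map $p\colon T\to S$ in $\Sch^Q_B$, the exchange map
\[
\chi_p:=\Ex(p,\pi)\colon p_\#\pi_*\longrightarrow\pi_*p_\#
\]
is an equivalence.
\end{proposition}

\begin{proof}
Suppose first that $p$ is an open immersion. Then $\chi_p$ is an equivalence over $T$, by the second description of \eqref{eq:ex}. Its source vanishes on the complement, and so does its target by Theorem~\ref{thm:support}. Gluing settles this case.

In general, factor $p$ equivariantly as an open immersion $j\colon T\to\overline T$ followed by a proper map $c$. Consider the cartesian squares
\[
\begin{tikzcd}
T\times_ST\ar[r,"j'"]\ar[d,"r'"'] & T\times_S\overline T\ar[r,"s"]\ar[d,"r"] & T\ar[d,"p"]\\
T\ar[r,"j"] & \overline T\ar[r,"c"] & S
\end{tikzcd}
\]
and the diagonal $\delta\colon T\to T\times_ST$. Let $F\in\SH^G(T)$. The graph $j'\delta$ is a closed section of $s$, so $F\simeq s_*F'$ with $F'=(j'\delta)_*F\simeq j'_\#\delta_*F$. We reduce the assertion for $\chi_p$ on $F$ in two steps.

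Computing $\Ex(p,\pi c)=\Ex(p,c\pi)$ in two ways, we find that the composites
\[
p_\#\pi_*s_*\xrightarrow{\ \chi_p\ }\pi_*p_\#s_*\xrightarrow{\ \sim\ }\pi_*c_*r_\#,
\qquad
p_\#s_*\pi_*\xrightarrow{\ \sim\ }c_*r_\#\pi_*\xrightarrow{\ \chi_r\ }c_*\pi_*r_\#
\]
agree; the marked arrows are smooth--proper base change for $c$. So it suffices to treat $\chi_r$ on $F'$. Next, $\chi_{rj'}=\chi_{jr'}$, and $\chi_j$ and $\chi_{j'}$ are equivalences. So it suffices to treat $\chi_{r'}$ on $\delta_*F$.

Put $\Lambda=r'_\#\delta_*$, for either of the groups $G$ and $Q$. By the projection formulas, $\Lambda$ is the tensor product with $r'_\#\delta_*\one$. By gluing and purity this object is the Thom space of the normal bundle of $\delta$. Thus $\Lambda$ is an equivalence of categories. Gluing also shows that $\pi^*\delta_*\to\delta_*\pi^*$ is an equivalence, whence $\pi^*\Lambda\simeq\Lambda\pi^*$. Under $\pi_*\delta_*\simeq\delta_*\pi_*$, the map $\chi_{r'}\delta_*$ is the mate $\Lambda\pi_*\to\pi_*\Lambda$ of this equivalence. It is an equivalence because $\Lambda$ is invertible.
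\end{proof}

\section{The motivic Adams isomorphism}\label{sec:adams}

\subsection{Quotient spectra}

The \emph{$N$-free} spectra form the localizing subcategory of $\SH^G(S)$ generated by the objects $q_\#F$, where now $q\colon Y\to S$ is any smooth $G$-scheme with free $N$-action and $F\in\SH^G(Y)$. By the projection formula this subcategory is a tensor ideal, and it contains $\EE\FF(N)_+$.

Given such a $Y$, factor $q$ as
\[
Y\xrightarrow{\ f\ }T=Y/N\xrightarrow{\ p\ }S .
\]
Here $f$ is finite \'etale and $p$ is smooth. For $\theta=\pi_Y=\pi f$, the functor $\theta^*$ is an equivalence by \eqref{eq:morita}. So the generators have the form $q_\#\theta^*A$ with $A\in\SH^Q(T)$, and
\[
\Map(q_\#\theta^*A,\pi^*A')\simeq\Map(\theta^*A,\theta^*p^*A')\simeq\Map(p_\#A,A').
\]
It follows that $\pi^*$ has a partial left adjoint $\pi_!=(-)/N$, which is defined on all $N$-free spectra and preserves colimits. On generators,
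\begin{equation}\label{eq:quot}
\pi_!q_\#\theta^*A\simeq p_\#A,\quad\text{with unit}\quad p_\#f_\#f^*\pi^*A\to p_\#\pi^*A\simeq\pi^*p_\#A .
\end{equation}

\begin{definition}
The \emph{motivic homotopy orbits} of $X\in\SH^G(S)$ are $X_{\hh N}=\pi_!(\EE\FF(N)_+\otimes X)$.
\end{definition}

\subsection{The Adams transformation}

Let $G'=G\times_QG$, with projections $\pr_1,\pr_2$ and diagonal $\Delta\colon G\to G'$. It acts on $S$ through $Q$. Put $N'=\ker(\pr_2)$, and write $\pr_{2!}$ for the quotient functor on $N'$-free $G'$-spectra.

Consider a generator $X=q_\#\theta^*A$. Let $q'\colon Y'\to S$ be the scheme $Y$ with $G'$ acting through $\pr_1$. It is $N'$-free, with quotient morphism $\theta'=(\pr_2,f)\colon(G',Y')\to(G,T)$. Smooth base change and \eqref{eq:quot} give
\begin{equation}\label{eq:pr}
\pr_1^*X\simeq q'_\#\theta'^*\pi^*A,\qquad \pr_{2!}\pr_1^*X\simeq p_\#\pi^*A .
\end{equation}
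In particular $\pr_1^*$ carries $N$-free spectra to $N'$-free spectra. For any $N$-free $X$, applying $\pr_1^*$ to the unit gives $\pr_1^*X\to\pr_1^*\pi^*\pi_!X\simeq\pr_2^*\pi^*\pi_!X$, whose adjoint is a map
\[
\beta\colon\pr_{2!}\pr_1^*X\longrightarrow\pi^*\pi_!X .
\]
On a generator, the description of the units in \eqref{eq:quot} identifies $\beta$ with the base change equivalence $p_\#\pi^*A\simeq\pi^*p_\#A$. Hence $\beta$ is always an equivalence.

The Wirthm\"uller isomorphism identifies $\Delta_*$ with induction $\Delta_!$. Induced spectra are $N'$-free, and $\pr_{2!}\Delta_!\simeq\id$ because $\Delta^*\pr_2^*\simeq\id$.

\begin{definition}[{\cite[\S6.1]{GH}}]
For $X$ an $N$-free spectrum, the \emph{Adams transformation} $\tau\colon\pi_!X\to\pi_*X$ is adjoint to
\[
\hat\tau\colon\pi^*\pi_!X\xrightarrow{\ \beta^{-1}\ }\pr_{2!}\pr_1^*X\xrightarrow{\ \mathrm{unit}\ }\pr_{2!}\Delta_*\Delta^*\pr_1^*X\simeq\pr_{2!}\Delta_!X\simeq X .
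\]
\end{definition}

\begin{theorem}[Adams isomorphism]\label{thm:adams}
The map $\tau\colon X/N\to X^N$ is an equivalence for every $N$-free $X\in\SH^G(S)$.
\end{theorem}

\begin{proof}
Both sides preserve colimits, so we may take $X=q_\#\theta^*A$.

Let $u\colon\one\to\Delta_*\one$ and $v\colon\one\to f_*\one$ be the units for the finite \'etale covers $G'/G\times S\to S$ and $f$. The first cover pulls back along $q'$ to $G'/G\times Y'\to Y'$. The second pulls back along $\theta'$ to the first projection $Y\times_TY\to Y$, with $G'$ acting coordinatewise. These two covers of $Y'$ are isomorphic by
\[
((g_1,g_2)G,\,y)\longmapsto(y,\,g_2g_1^{-1}y),
\]
since $f$ is an $N$-torsor. Thus $q'^*u\simeq\theta'^*v$ as maps out of $\one$. By the projection formulas and \eqref{eq:pr}, the unit $\pr_1^*X\to\Delta_*\Delta^*\pr_1^*X$ is
\[
u\otimes q'_\#\theta'^*\pi^*A\simeq q'_\#\theta'^*(v\otimes\pi^*A),
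\]
and $v\otimes\pi^*A$ is the unit $\pi^*A\to f_*f^*\pi^*A$. Now apply $\pr_{2!}$, using \eqref{eq:quot} for $N'\trianglelefteq G'$. Up to an equivalence of its target, $\hat\tau$ becomes
\[
\pi^*p_\#A\simeq p_\#\pi^*A\xrightarrow{\ p_\#(\mathrm{unit})\ }p_\#f_*f^*\pi^*A .
\]
By the definition of the exchange map, the adjoint of this composite is
\[
p_\#A\xrightarrow{\ p_\#(\mathrm{unit})\ }p_\#\pi_*f_*f^*\pi^*A\xrightarrow{\ \chi_p\ }\pi_*p_\#f_*f^*\pi^*A .
\]
The first arrow is an equivalence because $\theta^*=f^*\pi^*$ is one. The second is an equivalence by Proposition~\ref{prop:exchange}.
\end{proof}

\section{Splitting motivic $G$-spectra}\label{sec:split}

Let $X\in\SH^G(S)$, and let $H\le N$ have normalizer $K$ in $G$. Restricting $X$ to $K$, we may form the $\W_GH$-spectra $X^H$ and $\Phi^HX$.

\begin{definition}
A \emph{splitting at $H$} is a section $f_H\colon\Phi^HX\to X^H$ of $\can$. We call $X$ \emph{$N$-split} if it is given a splitting at every $H\le N$.
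\end{definition}

By adjunction, a splitting at $H$ is a map of $K$-spectra from the inflation of $\Phi^HX$ to $X$ which $\Phi^H$ carries to the identity. So a tensor product of split spectra is split. For a based motivic space $A$, the inclusion $A^H\to A$ splits $\Sigma^\infty A$, naturally in $A$.

For a $\W_GH$-spectrum $F$, put $I_H(F)=Q_+\ltimes_{\WW H}F^{\W_NH}$. For every $K$-spectrum $M$ there is a natural equivalence
\begin{equation}\label{eq:ind}
I_H(M^H)\simeq(G_+\ltimes_KM)^N ,
\end{equation}
since, by the Wirthm\"uller isomorphism, both sides are right adjoint to pullback along $K\to Q$. Let $\EE_H=\EE\FF(\W_NH)$, a motivic $\W_GH$-space. For $X$ an $N$-split spectrum, define $\Theta_{X,H}$ to be the composite
\begin{align*}
Q_+\ltimes_{\WW H}(\Phi^HX)_{\hh\W_NH}&\xrightarrow{\ \tau\ }I_H(\EE_{H+}\otimes\Phi^HX)\longrightarrow I_H(\Phi^HX)\\
&\xrightarrow{\ f_H\ }I_H(X^H)\simeq(G_+\ltimes_KX)^N\longrightarrow X^N .
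\end{align*}
The unlabelled arrows come from $\EE_{H+}\to S^0$ and the counit of induction. This is the map of \cite[\S7]{GH}. There the projection $\EE_{H+}\to S^0$ is applied after the splitting, which gives the same map by naturality.

\begin{theorem}[Motivic tom Dieck splitting]\label{thm:split}
Suppose that $N\trianglelefteq G$ acts trivially on $S\in\Sch^G_B$, and let $X\in\SH^G(S)$ be $N$-split. The sum of the maps $\Theta_{X,H}$, over the $G$-conjugacy classes of subgroups $H\le N$, is an equivalence of motivic $G/N$-spectra
\[
\Theta_X\colon\bigoplus_{(H)}(G/N)_+\ltimes_{\WW H}(\Phi^HX)_{\hh\W_NH}\xrightarrow{\ \sim\ }X^N .
\]
\end{theorem}

\begin{proof}
Let $D_i$ be the summand for $H=H_i$, and put $X_i=(\EE\FF_i)_+\otimes X$. These spectra form a filtration $0=X_0\to\dots\to X_r=X$ with layers $X_i/X_{i-1}\simeq\tE\FF_{i-1}\otimes X_i$.

Fix $i$, and consider the $K$-spectrum $M=(\EE\FF_{\le H})_+\otimes X$. A $\W_GH$-scheme inflates to an $\FF_{\le H}$-scheme exactly when $\W_NH$ acts freely on it. Hence $(\EE\FF_{\le H})^H\simeq\EE_H$ and $\Phi^HM\simeq\EE_{H+}\otimes\Phi^HX$. As a tensor product, $M$ has a splitting $f$ at $H$, and the projection $M\to X$ is compatible with the splittings. So $\Theta_{X,H}$ lifts to
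\[
\Theta_i\colon D_i\xrightarrow{\ \tau\ }I_H(\Phi^HM)\xrightarrow{\ f\ }I_H(M^H)\simeq(G_+\ltimes_KM)^N\longrightarrow X_i^N .
\]
By Proposition~\ref{prop:layer}, the composite $G_+\ltimes_KM\to X_i\to X_i/X_{i-1}$ is induced up from $M\to\tE\FF[H]\otimes M$. By \eqref{eq:ind} and Proposition~\ref{prop:geom}, its effect on $N$-fixed points is $I_H(\can)$. The composite of $\Theta_i$ with $X_i^N\to(X_i/X_{i-1})^N$ is therefore $I_H(\can\circ f)\circ\tau\simeq\tau$. This is an equivalence by Theorem~\ref{thm:adams}, applied to $\W_NH\trianglelefteq\W_GH$.

It follows that $(X_{i-1}^N\oplus D_i)\to X_i^N$ is an equivalence for each $i$. By induction $D_1\oplus\dots\oplus D_i\to X_i^N$ is an equivalence, and for $i=r$ this map is $\Theta_X$.
\end{proof}

Theorem~\ref{thm:intro} is the case of a suspension spectrum with $N=G$ and $S=B$, since $\Phi^H\Sigma^\infty X\simeq\Sigma^\infty X^H$.

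\begin{thebibliography}{99}
\small

\bibitem{Adams} J.~F. Adams, \emph{Prerequisites (on equivariant stable homotopy) for Carlsson's lecture}, Algebraic topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 483--532.

\bibitem{Bac} T. Bachmann, \emph{Motivic spectral Mackey functors}, arXiv:2205.13926.

\bibitem{Bra} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003), 209--216.

\bibitem{CLL} B. Cnossen, T. Lenz and S. Linskens, \emph{The Adams isomorphism revisited}, arXiv:2311.04884.

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{Del} P. Deligne, \emph{Voevodsky's lectures on motivic cohomology 2000/2001}, Algebraic topology, Abel Symp. 4, Springer, 2009, 355--409.

\bibitem{tD} T. tom Dieck, \emph{Orbittypen und \"aquivariante Homologie II}, Arch. Math. 26 (1975), 650--662.

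\bibitem{GH} D. Gepner and J. Heller, \emph{The tom Dieck splitting theorem in equivariant motivic homotopy theory}, arXiv:1910.11485.

\bibitem{Hau} O. Haution, \emph{The geometric concentration theorem}, arXiv:2308.05651.

\bibitem{Hoy} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017), 197--279; arXiv:1509.02145.

\bibitem{Kin} T. Kinjo, \emph{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.

\bibitem{LMS} L.~G. Lewis, J.~P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem{Pham} K.~B. Pham, \emph{The integral identity conjecture in motivic homotopy theory}, arXiv:2411.19699.

\bibitem{Ric} T. Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, arXiv:1611.01669.

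\bibitem{San} B. Sanders, \emph{The compactness locus of a geometric functor and the formal construction of the Adams isomorphism}, arXiv:1610.08392.

\bibitem{Spr} T.~A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984), 271--282.

\end{thebibliography}

\end{document}
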